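\documentclass[11pt,leqno]{article}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcounter{claim}
\newenvironment{proof}{\noindent{\sc proof --- }}{\hfill$\Box$\vspace{2ex}}
\newenvironment{claim}{\par\refstepcounter{claim}\vspace{1ex}\noindent\itshape Claim \arabic{claim}: }{\par\vspace{1ex}}
\newenvironment{proofclaim}{\noindent}{ This proves Claim~\arabic{claim}.\par\vspace{1ex}}

\newcommand{\ov}{\overrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{The Chen-Chv\'atal conjecture fails for quasi-metric spaces induced by digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chen and Chv\'atal conjectured that a metric space on $n$ points has at least $n$ lines unless one line contains every point. Araujo-Pardo and Matamala proposed the same statement for strongly connected digraphs, and it has been verified in several classes of small diameter. We disprove it: there are arbitrarily large strongly connected digraphs in which no line contains every vertex and the number of lines is bounded by an absolute constant. In contrast, we prove that digraphs of diameter two have $\Omega(n^{16/15})$ lines, so that only finitely many of them have fewer lines than vertices.
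\end{abstract}

\section{Introduction}

The following fact of plane geometry goes back to Erd\H{o}s \cite{E43}:
\begin{itemize}
\item $n$ points that do not all lie on one line span $n$ or more lines.
\end{itemize}

It can be stated in terms of distances alone, and the distances need not be symmetric. A \emph{quasi-metric space} $(V,d)$ satisfies all the axioms of a metric space except possibly $d(x,y)=d(y,x)$. In such a space we write $[abc]$ when $d(a,b)+d(b,c)=d(a,c)$. An ordered pair $(x,y)$ of distinct points generates the \emph{line}
\begin{equation}\label{line}
\ov{xy}=\{z\in V : [zxy] \vee [xzy] \vee [xyz]\}.
\end{equation}
This set contains $x$ and $y$, and it is called \emph{universal} if it equals $V$.

Chen and Chv\'atal \cite{CC} conjectured that a metric space on $n\ge 2$ points with no universal line has at least $n$ lines. A bound of $\Omega(\sqrt n)$ was obtained by Aboulker, Chen, Huzhang, Kapadia and Supko \cite{ACHKS}, and Huang \cite{Huang} raised it to $\Omega(n^{2/3})$. Much of the work on the problem concerns graphs; see the survey \cite{survey}. In particular, Aboulker and Kapadia \cite{AK} settled the case of distance-hereditary graphs.

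A strongly connected digraph induces a quasi-metric space on its vertices, in which $d(x,y)$ is the least number of arcs in a directed path from $x$ to $y$. Araujo-Pardo and Matamala \cite{AM} put forward the following version of the problem.

\begin{conjecture}\label{conj}
A strongly connected digraph on $n\ge 2$ vertices with no universal line has at least $n$ distinct lines.
\end{conjecture}

They proved it for tournaments and for bipartite tournaments of diameter at most three. Further classes of diameter at most three were treated by Araujo-Pardo, Matamala, Pe\~na and Zamora \cite{AMPZ}.

The statement is known to fail if arcs may carry weights. Araujo-Pardo, Matamala and Zamora \cite{AMZ} found a quasi-metric space with four points and three lines, none of them universal, and Gamboa Quintero, Matamala and Pe\~na \cite{GMP} found such spaces with three lines on any larger number of points. These are the closest earlier results to ours. They do not decide Conjecture~\ref{conj}, because a long arc cannot be replaced by a directed path: a vertex of in-degree one always creates a universal line \cite[Lemma 1]{AM}. Whatever replaces the arc contains new pairs of vertices, and these must again generate few lines and no universal one.

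We show that this can be arranged, so that the number of lines need not even tend to infinity.

\begin{theorem}\label{main}
For every $n\ge 3$, there is a strongly connected digraph on $n$ vertices that has no universal line and has fewer than $10^{20}$ distinct lines.
\end{theorem}

We have made no attempt to optimize the constant. The construction depends on one-way arcs, and it has no bearing on the original conjecture for metric spaces.

Our construction has a parallel in the main lemma of Aboulker and Kapadia \cite[Lemma~2.2]{AK}. In a distance-hereditary graph with no universal line, the pairs $xa$ and $xb$ can generate the same line only if $[axb]$. The reason is that otherwise no edge could branch off the shortest paths between $a$ and $b$. They combine this with an analysis of twins to find many lines. Unbranched paths and twins play the opposite role here. Almost all of our vertices lie on a bounded number of long paths with no branches, along which lines coincide, and twins serve to destroy universal lines. The paths are joined in the pattern of a wrapped butterfly network \cite{Leighton}, which lets them supply one another with the long connections they need.

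The examples have large diameter. The authors of \cite{AMPZ} call a digraph \emph{thin} if it has fewer lines than vertices, and they ask whether only finitely many digraphs of low diameter are thin. For diameter two they answer this for oriented graphs; undirected graphs are covered by the bound $\Omega(n^{4/3})$ of Chiniforooshan and Chv\'atal \cite{ChC}. We answer it for all digraphs of diameter two.

\begin{theorem}\label{diam2}
Every digraph of diameter at most two on $n$ vertices has $\Omega(n^{16/15})$ distinct lines.
\end{theorem}

\subsection*{Notation and preliminaries}

Digraphs are finite and have no loops or parallel arcs, but opposite arcs are allowed. Walks and paths are directed, and $x\to y$ means that $(x,y)$ is an arc. Two vertices $x$ and $x'$ are \emph{twins} if $x\to x'$, $x'\to x$, and they have the same in-neighbours and the same out-neighbours outside $\{x,x'\}$.

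A \emph{two-way path} $P$ is a sequence $v_0,\dots,v_k$ of distinct vertices with $v_{p-1}\to v_p$ and $v_p\to v_{p-1}$ for $1\le p\le k$. We call $p$ the \emph{position} of $v_p$, and $\{v_1,\dots,v_{k-1}\}$ the \emph{interior} of $P$. A function is \emph{linear on $P$} if it has the form $v_p\mapsto c+p$ or the form $v_p\mapsto c-p$. We say that $P$ is \emph{rigid} if it has the following two properties.
\begin{enumerate}[(R1)]
\item For all $x,y\in P$, the only shortest path from $x$ to $y$ is the one along $P$.
\item For every vertex $z\notin P$, both $d(z,\cdot)$ and $d(\cdot,z)$ are linear on $P$.
\end{enumerate}
By (R1), the conclusion of (R2) also holds when $z$ is an end of $P$.

\section{The main result}

In this section we prove Theorem~\ref{main}. We first give two lemmas; one rules out universal lines and the other makes lines coincide.

\begin{lemma}\label{lem:twin}
In a strongly connected digraph with at least three vertices, let $x$ be a vertex that has a twin. Then neither $\ov{xy}$ nor $\ov{yx}$ is universal, for any $y\ne x$.
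\end{lemma}

\begin{proof}
Let $x'$ be a twin of $x$. Every other vertex $z$ satisfies $d(z,x)=d(z,x')$ and $d(x,z)=d(x',z)$, while $d(x,x')=d(x',x)=1$. Hence $[abc]$ fails for all six orderings $a,b,c$ of $x,x',z$. So if $y\ne x'$, both lines miss $x'$, and if $y=x'$, they miss every third vertex.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $P$ be a rigid two-way path in a strongly connected digraph.
\begin{enumerate}[(a)]
\item If $y$ is not in the interior of $P$, then $\ov{yx}$ is the same line for all $x$ in the interior of $P$, and so is $\ov{xy}$.
\item The pairs of vertices of $P$ generate at most two lines.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we treat $\ov{yx}$; the other statement follows by reversing all arcs. If $z\in P$, then $|d(y,x)-d(y,z)|=d(x,z)=d(z,x)$, because $d(y,\cdot)$ is linear on $P$. So $[yxz]$ or $[yzx]$, and $P\subseteq\ov{yx}$.

A vertex $z\notin P$ lies in $\ov{yx}$ exactly when one of
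\begin{gather*}
d(z,y)+d(y,x)-d(z,x),\qquad d(y,z)+d(z,x)-d(y,x),\\
d(y,x)+d(x,z)-d(y,z)
\end{gather*}
is zero. As $x$ ranges over $P$, each of these is a non-negative affine function of its position. Such a function vanishes at an interior vertex only if it vanishes on all of $P$. This gives (a).

Now let $x,y\in P$ be distinct, and let $z\notin P$. By (R1), $P\subseteq\ov{xy}$ and $[xzy]$ fails. Moreover, $[zxy]$ holds exactly when $d(z,\cdot)$ increases along $P$ in the direction from $x$ to $y$, and $[xyz]$ holds exactly when $d(\cdot,z)$ decreases in that direction. So $\ov{xy}$ depends only on the direction, which gives (b).
\end{proof}

\noindent\textit{Proof of Theorem~\ref{main}:}

\vspace{2ex}

Put $r=8\cdot 9^8$, and note that $(19r)^2+19r<10^{20}$. If $n<17r$ we take the complete digraph, whose lines are the sets of two vertices. Otherwise we write
\[ n=(4\ell+9)r+e,\qquad \ell\ge 2,\quad 0\le e<4r. \]
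We first build an auxiliary digraph $H$.

A \emph{word} is a sequence $w=(w_t)_{t\in\Z_8}$ of \emph{letters} $w_t=(w_t^1,w_t^2)\in\Z_3\times\Z_3$. We write $u\sim_t w$ if $u_s=w_s$ for all $s\ne t$. For every $t\in\Z_8$ and every word $w$, the digraph $H$ has
\begin{itemize}
\item two vertices $h(t,w,0)$ and $h(t,w,1)$, called \emph{hubs}, whose last coordinate is their \emph{phase};
\item a two-way path $X(t,w)$ with positions $0,\dots,4\ell$, called a \emph{rail}.
\end{itemize}
These are said to be in \emph{layer} $t$. They are all disjoint, so there are $2r$ hubs and $r$ rails. We write $X[p]$ for the vertex of a rail $X$ in position $p$. Each rail has three entrances $a_i$ and three exits $b_i$, with associated phases $\alpha_i$ and $\beta_i$:
\[
\begin{array}{c|cc|cc}
i & a_i & \alpha_i & b_i & \beta_i\\ \hline
0 & 0 & 1 & 4\ell & 0\\
1 & 4\ell & 1 & 0 & 0\\
2 & \ell & 0 & 3\ell & 1
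\end{array}
\]
For every rail $X=X(t,w)$ and each of the nine words $u\sim_t w$, we set $(i,j)=u_t-w_t$ and add the two arcs
\[ h(t,u,\alpha_i)\to X[a_i],\qquad X[b_j]\to h(t+1,u,\beta_j). \]
This completes $H$. The point of the words is that letter $t$ can be changed only in layer $t$. So a walk that leaves a rail carries, for a full turn, the letter that dictates where it may enter that rail again.

The digraph $H$ is isomorphic to its reverse. Indeed, define $u^*$ by $u^*_t=(u^2_{-t},u^1_{-t})$. Since $b_i=4\ell-a_i$ and $\beta_i=1-\alpha_i$, the involution
\begin{equation}\label{reverse}
\begin{aligned}
h(t,u,\eps)&\mapsto h(1-t,u^*,1-\eps),\\
X(t,w)[p]&\mapsto X(-t,w^*)[4\ell-p]
\end{aligned}
\end{equation}
takes every arc to the reverse of an arc.

We measure progress along a rail by the function
\[
\Phi(p)=\begin{cases} -p & \text{if } 0\le p\le \ell,\\ p-2\ell & \text{if } \ell\le p\le 3\ell,\\ 4\ell-p & \text{if } 3\ell\le p\le 4\ell.\end{cases}
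\]
It satisfies $\Phi(a_i)=(\alpha_i-1)\ell$ and $\Phi(b_i)=\beta_i\ell=-\Phi(a_i)$. Checking the three ranges of $p$ shows that
\begin{equation}\label{phi}
\begin{aligned}
\min_i\big(\Phi(a_i)+|p-a_i|\big)&=\Phi(p),\\
\max_i\big(\Phi(a_i)+|p-a_i|\big)&\le\Phi(p)+4\ell.
\end{aligned}
\end{equation}

A \emph{step} is a walk of positive length from a hub to a hub that meets no hub in between. It passes through one rail and advances the layer by one. Let $\lambda=\ell+2$.

\begin{claim}\label{cl:steps}
Let $m\ge1$. There is a walk of $m$ steps from $h(t,u,\eps)$ to $h(t+m,v,\eta)$ if and only if $u$ and $v$ agree outside $\{t,\dots,t+m-1\}$. In that case the shortest such walk has length $m\lambda+(\eta-\eps)\ell$.
\end{claim}

\begin{proofclaim}
Let $m=1$. A step through $X(t,w)$ has $u\sim_t w\sim_t v$. If it enters at $a_i$ and leaves at $b_j$, then $\eps=\alpha_i$ and $\eta=\beta_j$, and its length is at least
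\[ 2+|b_j-a_i|\ \ge\ 2+\Phi(b_j)-\Phi(a_i)\ =\ \lambda+(\eta-\eps)\ell. \]
Conversely, suppose $u\sim_t v$. Choose $(i,j)=(2,1)$, $(2,2)$, $(0,1)$ or $(1,2)$ according as $(\eps,\eta)=(0,0)$, $(0,1)$, $(1,0)$ or $(1,1)$. Then $\alpha_i=\eps$, $\beta_j=\eta$ and $|b_j-a_i|=(1+\eta-\eps)\ell$. Take the word $w\sim_t u$ with $w_t=(u^1_t-i,\,v^2_t-j)$. Crossing $X(t,w)$ from $a_i$ to $b_j$ gives a step of the required length. The general case follows by concatenating steps, since the intermediate phases cancel.
\end{proofclaim}

In particular, $H$ is strongly connected. Also, a walk that leaves a rail and returns to it contains at least seven steps, so its length is at least $7\lambda-\ell>4\ell$. Hence shortest paths between two vertices of a rail stay on that rail.

\begin{claim}\label{cl:profile}
Let $X=X(t,w)$ be a rail and let $z$ be a vertex of $H$ not on $X$. The function $p\mapsto d_H(z,X[p])$ has the form $c+\Phi(p)$ or the form $c+|p-a_i|$, for some constant $c$ and some $i$. If $z=h(t+1,u,\eps)$ with $u\sim_t w$, then it has the second form, with $i=u_t^1-w_t^1$.
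\end{claim}

\begin{proofclaim}
Let $S$ be the set of hubs that can be the first hub on a walk starting at $z$. Thus $S=\{z\}$ if $z$ is a hub, and otherwise $S$ consists of the nine hubs that receive an arc from the rail of $z$. All hubs of $S$ lie in one layer $s$.

For $h\in S$, let $\psi(h)$ be the length of a shortest walk from $z$ to $h$ that meets no other hub, minus $\ell$ times the phase of $h$. If $z$ has position $q$ on a rail and $h$ is attached to that rail at $b_j$, then
\[ \psi(h)=1+|q-b_j|-\Phi(b_j)=1+\Phi(a_j)+|(4\ell-q)-a_j|. \]
So in all cases, by (\ref{phi}), the values of $\psi$ exceed their minimum $\psi_0$ by at most $4\ell$.

A walk from $z$ to $X[p]$ goes to a hub $h\in S$, makes $m\ge 0$ steps with $m\equiv t-s \pmod 8$, and then enters $X$ for the last time at some $a_i$. Call $(h,i)$ \emph{$m$-feasible} if such a walk exists. Let $D_m(p)$ be the least length of such a walk with $m$ steps, or $\infty$ if there is none. By Claim~\ref{cl:steps}, whose length formula is trivial for $m=0$, and since $\alpha_i\ell=\ell+\Phi(a_i)$,
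\[ D_m(p)=m\lambda+\ell+1+\min\big(\psi(h)+\Phi(a_i)+|p-a_i|\big), \]
where the minimum is over the $m$-feasible pairs. If $m\ge8$, then every pair is $m$-feasible, and (\ref{phi}) gives
\begin{equation}\label{full}
D_m(p)=m\lambda+\ell+1+\psi_0+\Phi(p).
\end{equation}
Let $m_0\in\{0,\dots,7\}$ be the residue of $t-s$. It follows that $d_H(z,X[p])$ is the smaller of $D_{m_0}(p)$ and $D_{m_0+8}(p)$. Note that the $m_0$ steps from layer $s$ to layer $t$ leave letter $t$ unchanged.

Suppose first that $z$ is on a rail $X(t,v)$ in the same layer as $X$, so that $m_0=7$. Given any $i$ and $j$, take $u\sim_t v$ with $u_t=(w^1_t+i,\,v^2_t+j)$. The hub $h=h(t+1,u,\beta_j)$ is attached to the rail of $z$ at $b_j$. Seven steps can change all its other letters to those of $w$, so $(h,i)$ is $7$-feasible. As $\psi(h)$ depends only on $j$, equation (\ref{full}) holds for $m=7$ as well, and the distance has the first form.

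In every other case, all hubs of $S$ have the same letter $t$. This letter determines $i$ in any $m_0$-feasible pair. If there is no such pair, the distance is $D_{m_0+8}(p)$, which has the first form. If there is one, then $D_{m_0}(p)$ has the second form, and by (\ref{phi}) and (\ref{full}),
\[ D_{m_0}(p)\le m_0\lambda+\ell+1+(\psi_0+4\ell)+(\Phi(p)+4\ell)<D_{m_0+8}(p), \]
because $8\ell<8\lambda$. So the distance is $D_{m_0}(p)$.

Finally, if $z=h(t+1,u,\eps)$ with $u\sim_t w$, then $m_0=7$ and the pair $(z,\,u^1_t-w^1_t)$ is $7$-feasible, so we are in this last situation.
\end{proofclaim}

We now obtain $G$ from $H$ by replacing each hub $h$ with a complete digraph $K_h$ on four, five or six vertices. We choose the sizes to have sum $8r+e$, so that $G$ has $n$ vertices. Two vertices of $K_h$, its \emph{gates}, each inherit all the arcs of $h$. The other vertices of $K_h$ have no arcs to or from the outside.

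The digraph $G$ is strongly connected, and we write $d$ for its distance. Between rail vertices, $d$ agrees with $d_H$. If $x$ is a rail vertex and $z\in K_h$, then $d(x,z)=d_H(x,h)$ and $d(z,x)=d_H(h,x)$ when $z$ is a gate, and both distances are larger by one when it is not.

Split each rail into three \emph{sections}, the subpaths with positions in $[0,\ell]$, $[\ell,3\ell]$ and $[3\ell,4\ell]$.

\begin{claim}\label{cl:rigid}
Every section is rigid in $G$.
\end{claim}

\begin{proofclaim}
Let $P$ be a section of a rail $X$. As in $H$, a walk that leaves $X$ and returns is longer than $4\ell$. This gives (R1), and it gives (R2) for $z\in X-P$. The functions $\Phi(p)$ and $|p-a_i|$ are linear on each section. So by Claim~\ref{cl:profile}, $d_H(z,\cdot)$ is linear on $P$ for every vertex $z$ of $H$ not on $X$. The map (\ref{reverse}) takes sections to sections, so the same is true of $d_H(\cdot,z)$. Passing from $H$ to $G$ changes these functions only by constants.
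\end{proofclaim}

\begin{claim}\label{cl:nouniv}
$G$ has no universal line.
\end{claim}

\begin{proofclaim}
Let $x$ and $y$ be distinct vertices. Each vertex of each $K_h$ has a twin, since $K_h$ has two gates and at least two other vertices. By Lemma~\ref{lem:twin}, we may therefore assume that $x$ and $y$ are on rails.

Suppose that their rails are different. A shortest path from $x$ to $y$ passes through a gate $g$ of some $K_h$. Let $z\in K_h$ be a vertex that is not a gate. Then
\[ d(x,z)=d(x,g)+1\le d(x,y),\qquad d(z,y)=1+d(g,y)\le d(x,y), \]
and the sum of these two distances is $d(x,y)+2$. Hence $z\notin\ov{xy}$.

Suppose now that both lie on $X=X(t,w)$. Take $j=1$ if $x$ has the smaller position, and $j=0$ otherwise. Then $b_j$ and $a_j$ are the two ends of $X$, and moving from $x$ to $y$ leads away from $b_j$ and towards $a_j$. Let $u\sim_t w$ satisfy $u_t=w_t+(j,j)$, let $h=h(t+1,u,0)$, and let $z$ be a gate of $K_h$.

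In $H$, the only arc from $X$ to $h$ leaves at $b_j$. A walk from $X$ to $h$ whose first hub is not $h$ contains at least eight steps, so it is longer than $4\ell+1$. Together with Claim~\ref{cl:profile}, this shows that for some constant $c$ and all $p$,
\[ d(X[p],z)=1+|p-b_j|,\qquad d(z,X[p])=c+|p-a_j|. \]
Thus $d(x,z)<d(y,z)$ and $d(z,y)<d(z,x)$, which exclude $[xyz]$ and $[zxy]$. Also $[xzy]$ fails, because the shortest path from $x$ to $y$ stays on $X$. Hence $z\notin\ov{xy}$.
\end{proofclaim}

It remains to count the lines. Partition the vertices of $G$ into classes: the interior of each of the $3r$ sections is a class, and each remaining vertex is a class by itself. There are $4r+8r+e$ remaining vertices, so the number $N$ of classes is less than $19r$.

Let $A$ and $B$ be different classes. By Claim~\ref{cl:rigid} and Lemma~\ref{lem:rigid}(a), moving $x$ within $A$ or $y$ within $B$ does not change $\ov{xy}$. So all pairs in $A\times B$ generate one line. By Lemma~\ref{lem:rigid}(b), the pairs inside a class generate at most two lines. Therefore $G$ has at most $N(N-1)+2N<10^{20}$ lines, and by Claim~\ref{cl:nouniv} none is universal. \hfill$\Box$

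\section{Digraphs of diameter two}

In a digraph of diameter at most two, call an ordered pair $(x,y)$ \emph{far} if $d(x,y)=2$. For a vertex $z\notin\{x,y\}$, definition (\ref{line}) takes the following form.
\begin{enumerate}[(L1)]
\item If $(x,y)$ is far, then $z\in\ov{xy}$ exactly when $x\to z\to y$.
\item If $x\to y$, then $z\in\ov{xy}$ exactly when either $z\to x$ and $(z,y)$ is far, or $y\to z$ and $(x,z)$ is far.
\end{enumerate}
Claim~\ref{cl:far} below is a directed form of the treatment of antipodal pairs in~\cite{ACHKS}.

\vspace{2ex}

\noindent\textit{Proof of Theorem~\ref{diam2}:}
\setcounter{claim}{0}

\vspace{2ex}

Let $n$ be large, and suppose for a contradiction that the number $m$ of lines is at most $n^{16/15}/200$. Put $f=n^{3/5}$ and $s=\lceil n^{1/3}\rceil$.

\begin{claim}\label{cl:far}
There are at most $9m^{3/2}$ far pairs.
\end{claim}

\begin{proofclaim}
Consider the far pairs that generate a given line. By (L1), no two of them have the same first vertex or the same second vertex, so each meets at most two others. Hence we can choose pairwise disjoint ones $(x_1,y_1),\dots,(x_k,y_k)$ that make up at least a third of them.

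By (L1) again, $x_i\to x_j$ and $x_i\to y_j$ whenever $i\ne j$. By (L2), the line $\ov{x_iy_j}$ then meets $\{x_1,\dots,x_k\}$ in exactly $\{x_i,x_j\}$. So $\binom k2\le m$, whence $k\le3\sqrt m$. Thus each line is generated by at most $9\sqrt m$ far pairs.
\end{proofclaim}

As $9m^{3/2}\le nf/4$, the set $U$ of vertices that lie in at most $f$ far pairs has at least $n/2$ elements.

\begin{claim}\label{cl:star}
Every $W\subseteq U$ with $|W|\ge n/4$ contains a set of $s$ vertices in which all ordered pairs are far.
\end{claim}

\begin{proofclaim}
There are at least $|W|(|W|-1-f)\ge n^2/20$ arcs inside $W$, so at least $n^2/(20m)$ of them generate the same line. By (L2), this line has at most $2f+2\le 4f$ vertices. Hence some vertex $x$ is the tail of at least $n^2/(80mf)\ge s$ of these arcs. If $y$ and $y'$ are the heads of two of them, then $y'\in\ov{xy}$ and $(x,y')$ is not far. So $(y',y)$ is far, by (L2).
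\end{proofclaim}

Applying Claim~\ref{cl:star} repeatedly, we find disjoint such sets $Y_1,\dots,Y_q\subseteq U$ with $qs\ge n/4$. Let $\mathcal P$ be the set of the $qs(s-1)$ ordered pairs that lie inside one of them. By (L1), the line generated by a pair inside $Y_i$ contains no other vertex of $Y_i$.

\begin{claim}\label{cl:collide}
For each $i$, there are at most $18fs$ ways to choose $\pi,\pi'\in\mathcal P$ that generate the same line, with $\pi$ inside $Y_i$.
\end{claim}

\begin{proofclaim}
The line determines $\pi$ up to order, so it suffices to show that there are at most $9fs$ choices for $\pi'=(u,u')$. At most $s^2\le fs$ of them are inside $Y_i$.

For any other choice, $\ov{uu'}$ misses $s-2$ vertices $y$ of $Y_i$, and for each of these $(u,y)$ or $(y,u')$ is far. So $u$ or $u'$ forms far pairs with at least $(s-2)/2$ vertices of $Y_i$. Since $Y_i\subseteq U$, at most $2sf/(s-2)\le4f$ vertices have this property. Each of them lies in fewer than $2s$ pairs of $\mathcal P$, which leaves at most $8fs$ choices.
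\end{proofclaim}

By Claim~\ref{cl:collide} and the Cauchy-Schwarz inequality,
\[ m\ \ge\ \frac{|\mathcal P|^2}{18qfs}\ =\ \frac{qs(s-1)^2}{18f}\ \ge\ \frac{n(s-1)^2}{72f}\ \ge\ \frac{n^{16/15}}{100}, \]
a contradiction. \hfill$\Box$

\vspace{2ex}

We have not settled the question of \cite{AMPZ} for any fixed diameter $D\ge3$. One can see, however, that a bounded number of lines forces the diameter to be linear in $n$. If there are $m$ lines, then for any vertex $x$ there is a set $Y$ of at least $(n-1)/(Dm)$ vertices $y$ with the same distance $d(x,y)$ and the same line $\ov{xy}$. Distinct $y,y'\in Y$ satisfy $[y'xy]$, so $d(y',y)$ does not depend on the choice of $y\in Y-\{y'\}$. It follows that $\ov{yy'}\cap Y=\{y,y'\}$. Hence $\binom{|Y|}{2}\le m$ and $n=O(Dm^{3/2})$.

Our rails also rely on pairs of opposite arcs, and we do not know how to do without them. This suggests the following restricted form of Conjecture~\ref{conj}.

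\begin{conjecture}
A strongly connected digraph on $n$ vertices with no two opposite arcs has a universal line or $\Omega(n)$ distinct lines.
\end{conjecture}

\end{document}
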